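# Centers away from the origin for linear plus homogeneous planar vector fields of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=L+H$ be a planar vector field with $L$ linear and $H$ homogeneous of degree $n\ge2$. For every $n$ we classify the centers of $X$ at equilibria other than the origin, including nilpotent centers. We also find all irreducible components of the variety of elementary centers, and their dimensions. There are $5,10,21,44$ components for $n=2,3,4,5$, and their number is asymptotic to a positive constant times $n^4$. The proofs use no computer algebra.

## 1. Introduction and results

Fix $n\ge 2$ and put $m=n-1$, $N=n+1$. Let $z_0\neq0$ be an equilibrium of $X=L+H$. For odd $n$ the field is $\mathbb Z_2$-equivariant, and deciding whether $\pm z_0$ are centers is the *bi-center problem*. The center problem at the origin is a different question and is not treated here.

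If $DX(z_0)$ has nonzero purely imaginary eigenvalues, linear changes of coordinates and time give $z_0=(1,0)$ and

$$
\dot x=-(a_1+1)y+\sum_{j=1}^n a_jx^{n-j}y^j,\qquad
\dot y=\frac{x^n-x}{m}-a_{n+1}y+\sum_{j=1}^n a_{n+j}x^{n-j}y^j. \tag{1}
$$

The *center variety* $\mathcal V_n\subset\mathbb C^{2n}$ consists of the parameters for which (1) has a holomorphic first integral with a Morse critical point at $z_0$. It is the zero set of the focus quantities, and its real points are the real centers.

### Previous results

The case $n=2$ is part of Dulac's classification [4]. Liu and Li [10] settled $n=3$, and nilpotent cubic bi-centers are treated in [8]. The strongest result I know is that of Li, Cai and Sun [7] for $n=5$. By a case enumeration and exact symbolic computation, they cover the real points of $\mathcal V_5$ by conditions $\mathcal C_1,\dots,\mathcal C_{42}$. They do not claim that these are irreducible components, and they exclude nilpotent centers. Partial results on nilpotent quintic bi-centers are in [9]. I know of no classification for $n=4$ or $n\ge6$.

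The reduction in Section 2, and the idea of comparing residues with ramification, are taken from [7]. They rest on Cherkas's criterion [1, 5] and on Christopher's use of Lüroth's theorem [2]; see also [3, 6]. The new step is a normal form for the Lüroth generator that is valid in every degree. It replaces the enumeration by a single formula and makes it possible to determine the components.

### Normal forms

If $Lz_0$ is proportional to $z_0$, the line through $0$ and $z_0$ is invariant, so $z_0$ is not a real center. We therefore assume that $z_0$ and $Lz_0$ are independent, as in (1). We treat two settings together.

* **Real:** $X$ is real and $z_0$ is monodromic (a center or a focus), possibly nilpotent.
* **Complex:** $DX(z_0)$ has zero trace and nonzero determinant, and "center" means that there is a Morse first integral.

Put $t=y/x$. After a complex linear change and multiplication by a constant, $X$ takes one of the following two forms (see Section 2). In both, $A=\sum A_jt^j$ and $C=\sum C_jt^j$ are polynomials.

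**(S)** If $L$ has distinct eigenvalues, then $z_0=(1,1)$, $t_0=1$, and
$$
\dot x=(1-\lambda)x+x^n\Big(\frac{A-C}{t}-A'\Big),\qquad \dot y=(n-\lambda)y+x^n(nA-tA'-C).
$$
Here $\deg A,\deg C\le N$, $C_0=A_0$ and $C_N=-A_N$. Put $\alpha=\lambda/t-A'/A$ and $\beta=C/(tA)$.

**(J)** If $L$ has a double eigenvalue, then $z_0=(1,0)$, $t_0=0$, and
$$
\dot x=-\mu x-x^n(A'+C),\qquad \dot y=mx-\mu y+x^n(mA-tA'-tC).
$$
Here $\deg A\le N$, $\deg C\le n$ and $C_n=-2A_N$. Put $\alpha=\mu-A'/A$ and $\beta=C/A$.

In both forms, $z_0$ is an equilibrium exactly when $A(t_0)=-1$ and $\alpha(t_0)=\beta(t_0)$.

### Types

Let $\lambda,\xi,\eta$ be rational numbers with the same reduced denominator $q\ge1$. Assume that $\xi\eta\ne0$ and that $\eta-\xi$ is a positive integer. Put
$$I=\{\xi,\xi+1,\dots,\eta\}\setminus\{0\}.$$
For an integer $\kappa\ge0$, set $E_\kappa=0$ unless $\lambda+\kappa\xi$ and $\lambda+\kappa\eta$ are integers in $[0,N]$. If they are, let $E_\kappa$ be the space of $(\phi,\gamma)\in\mathbb C^2$ satisfying
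$$
\begin{aligned}
\phi+\lambda\gamma&=0 &&\text{if }\lambda+\kappa\xi=0,\\
\phi+(N-\lambda)\gamma&=0 &&\text{if }\lambda+\kappa\eta=N,\\
\gamma&=0 &&\text{if }\kappa=0.
\end{aligned}
$$
Put $K=\{\kappa:E_\kappa\neq0\}$. Regard $E=\bigoplus E_\kappa$ as a space of pairs of polynomials $\Phi(U)=\sum\phi_\kappa U^\kappa$, $\Gamma(U)=\sum\gamma_\kappa U^\kappa$.

Call $\tau=(\lambda;\xi,\eta)$ a **type** if $K$ contains at least two positive integers. Its **mirror** is $\tau^*=(N-\lambda;-\eta,-\xi)$. A type is **maximal** if no type has the same $\lambda$, the same $E$ and a strictly larger $I$. For each $n$ there are finitely many types. Section 6 describes the maximal ones by explicit inequalities.

### Results

**Theorem A.** *For every $n\ge2$, in either setting, $z_0$ is a center if and only if one of the following holds.*

**(D)** *The functions $\alpha$ and $\beta$ are linearly dependent over $\mathbb C$.*

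**(R)** *$X$ has form (S), and there are a type $(\lambda;\xi,\eta)$, a pair $(\Phi,\Gamma)\in E$ and a sum $U=\sum_{i\in I}u_it^i$ such that $U'$ has a zero of odd order at $t_0$ and*
$$A=t^\lambda\,\Phi(U),\qquad C=t^{\lambda+1}\frac{d}{dt}\Gamma(U).$$

**(N)** *$X$ has form (J) with $\mu=0$, and there are polynomials $\Phi,\Gamma,U$ with $2\le\deg U\le N/2$ such that $U'$ has a zero of odd order at $t_0$ and*
$$A=\Phi(U),\qquad C=\frac{d}{dt}\Gamma(U).$$

By the definition of $E$, the formulas in (R) always produce polynomials $A,C$ of degree at most $N$ with $C_0=A_0$ and $C_N=-A_N$. Thus (R) is a parametrization.

**Theorem B.** *The irreducible components of $\mathcal V_n$ are exactly the closures of the following families, written in the form (1). These closures are pairwise distinct, and each has Zariski dense real points.*

1. *Three families (D) of dimension $n$. In form (S) they are:*
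   * *$\lambda=N/2$ and $\beta=2\alpha/N$;*
   * *$A_0=0$ and $\beta=\alpha/(N-\lambda)$;*
   * *$A_0=A_N=0$ and $\beta/\alpha$ constant.*
2. *One family (R) for each maximal type up to mirror. Its dimension is $|I|+\dim E-3$.*
3. *The family (N) with $\deg U=d$, for each $3\le d\le N/2$ such that either $d\mid n$, or $d$ is odd and $d\mid N$. Its dimension is $d+2n/d-3$ or $d+2N/d-4$, respectively.*

**Corollary C.** *Let $c(n)$ be the number of components of $\mathcal V_n$. Then*
$$c(2)=5,\qquad c(3)=10,\qquad c(4)=21,\qquad c(5)=44,$$
*and $c(n)/n^4$ tends to a finite positive limit. For $n=5$, condition $\mathcal C_1$ of [7] splits into three components, and the closures of $\mathcal C_2,\dots,\mathcal C_{42}$ are the other $41$.*

**Example.** Write $n=e+q$ with $e,q$ coprime and positive. The type $(-e/q;\,e/q,\,n/q)$ is maximal, with $K=\{1,q+1\}$. It gives a one-dimensional component with
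$$U=t^{e/q}(n-et),\qquad \Phi=\phi U+\psi U^{q+1},\qquad \Gamma=\frac qe\,\phi U-\frac{q}{n(q+1)}\,\psi U^{q+1},$$
where $\phi,\psi$ are normalized by $A(1)=-1$.

## 2. The involution criterion

In any linear coordinates with $z_0=(1,t_0)$, define
$$mA=H_2(1,t)-tH_1(1,t),\qquad mB=L_2(1,t)-tL_1(1,t),$$
$$\alpha=\frac{B'}B-\frac{A'}A-\frac{L_1(1,t)}B,\qquad \beta=\frac{B'}B-\frac{A'}A-\frac{H_1(1,t)}A. \tag{2}$$
Since $A(t_0)=-B(t_0)\ne0$, the functions $t$ and $u=-x^mA/B$ are local coordinates at $z_0$. Differentiating them shows that $X/(mB)$ is
$$\dot t=1-u,\qquad \dot u=u(u\beta-\alpha). \tag{3}$$
The function $u=-\det(z,H(z))/\det(z,Lz)$ does not depend on the coordinates. By (3), neither do the rational forms $\alpha\,dt$ and $\beta\,dt$ on $\mathbb P^1$. At the equilibrium $(t_0,1)$, system (3) has trace $\beta(t_0)$ and determinant
$$\delta=(\beta-\alpha)'(t_0).$$

If $L$ has distinct eigenvalues, scale $X$ so that they differ by $m$, and diagonalize $L$ with $z_0=(1,1)$. Then $B=t$. If $L$ has a double eigenvalue $-\mu$, use the basis $z_0,\ (L+\mu)z_0/m$. Then $B=1$. Putting $C=AB\beta$ and solving for $H$ gives (S) and (J). The stated conditions on $A$ and $C$ say exactly that $H$ is polynomial.

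**Lemma 1.** *The function $\beta-\alpha$ has a zero of odd order at $t_0$. The point $z_0$ is a center if and only if some holomorphic involution germ $\sigma$, with $\sigma(t_0)=t_0$ and $\sigma'(t_0)=-1$, preserves both $\alpha\,dt$ and $\beta\,dt$.*

*Proof.* In the real setting use real coordinates. With integrals taken from $t_0$, put
$$\Psi=\exp\Big(-\int\alpha\,dt\Big),\qquad F=\int\Psi(\beta-2\alpha)\,dt,\qquad G=\int\Psi^2(\beta-\alpha)\,dt.$$
Put $Y=\Psi/u-\Psi$ and multiply (3) by $\Psi/u$. The result is the Liénard system
$$\dot t=Y,\qquad\dot Y=-F'Y-G'.$$
In the real setting, monodromy forces $G$ to have a strict minimum. In the complex setting, $G''(t_0)=\delta\neq0$. So $G=r^{2j}$ for a local coordinate $r$, which proves the first assertion. The map $\sigma:r\mapsto-r$ is the only nontrivial involution preserving $G$.

Cherkas's criterion says that $z_0$ is a center if and only if $F$ is even in $r$. We recall the proof. With $s=Y+F$, the orbits satisfy $dG+(s-F)\,ds=0$.

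If $F$ is even, the orbits are symmetric, which gives a center in the real setting. For $j=1$ the equation is then regular in the variables $(r^2,s)$, so it has a first integral $r^2+s^2/2+\cdots$.

Suppose instead that the odd part of $F$ is $cr^i+\cdots$ with $c\ne0$.

In the real setting, say $c>0$. The two halves of a small closed orbit would be graphs $G=G_\pm(s)$ over a common interval, vanishing at its ends, with $G_\pm'=F(\pm G_\pm^{1/(2j)})-s$. Comparing the inverse functions near the ends gives $G_+>G_-$ near the left end and $G_+<G_-$ near the right end. But $G_+-G_-$ has positive derivative at each interior zero. This is a contradiction.

In the complex setting, let $\mathcal H$ be the first integral belonging to the even part of $F$. Along $\dot r=s-F$, $\dot s=-2r$ we have $\dot{\mathcal H}=-2cr^{i+1}+\cdots$. At a center, the leaves contain loops asymptotic to the ellipses $r^2+s^2/2=\epsilon^2$. Since $i+1$ is even, the integral of $d\mathcal H$ over these loops would be nonzero, which is absurd.

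Finally, if an involution preserves both forms, it preserves $\Psi$, $F$ and $G$. Conversely, suppose $\sigma$ preserves $F$ and $G$. Then $\Psi$ and $\Psi\circ\sigma$ both solve $Z'=F'-G'/Z$, $Z(t_0)=1$. So $\Psi$ is invariant, and hence so are both forms. ∎

## 3. Proof of Theorem A

### Sufficiency

In case (D), both forms are constant multiples of $(\beta-\alpha)\,dt$. Its primitive has a zero of even order, so it is preserved by an involution. In cases (R) and (N),
$$\alpha\,dt=-\frac{d\Phi(U)}{\Phi(U)},\qquad \beta\,dt=\frac{d\Gamma(U)}{\Phi(U)}, \tag{4}$$
and $U$ is preserved by an involution. Lemma 1 applies in each case.

### Necessity

Suppose that $z_0$ is a center and that $\alpha,\beta$ are independent. Let $\mathcal K$ be the field of $\sigma$-invariant rational functions. It contains the nonconstant function $\beta/\alpha$, so $\mathcal K=\mathbb C(W)$ by Lüroth's theorem. The local degree of $W$ at $t_0$ is even. Since $\alpha/W'$ and $\beta/W'$ are invariant, there are rational forms $\alpha_0\neq0$ and $\beta_0$ with
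$$\alpha\,dt=W^*\alpha_0,\qquad \beta\,dt=W^*\beta_0.$$
Let $e_p$ denote the local degree of $W$ at $p$. A pole of order $j$ and residue $\rho$ pulls back to a pole of order $e_p(j-1)+1$ and residue $e_p\rho$.

Assume first that $X$ has form (S).

**Step 1: $W$ can be taken to be a Laurent polynomial.** The poles of $\alpha\,dt$ are simple, so those of $\alpha_0$ are simple. The residues of $\alpha_0$ sum to zero, so some pole has a residue that is not a negative real number. Move this pole to $w=\infty$. At $p\in\mathbb C^*$ the residue of $\alpha\,dt$ is $-\operatorname{ord}_pA$. Hence $W^{-1}(\infty)\subset\{0,\infty\}$.

**Step 2: at most one finite residue of $\alpha_0$ is not an integer.** Let $M\geq1$ be the number of zeros of $W'$ in $\mathbb C^*$, counted with multiplicity. It is the difference of the extreme exponents of $tW'$. Therefore every $W-w$, with $w\in\mathbb C$, has at least $M$ zeros in $\mathbb C^*$. Put $k_w=-\operatorname{Res}_w\alpha_0$. At each such zero $p$,
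$$\operatorname{ord}_pA=e_pk_w. \tag{5}$$
Thus $k_w$ is a nonnegative rational number whose denominator divides $e_p$.

If $k_w\notin\mathbb Z$, all these zeros are multiple. They then account for at least $M/2$ zeros of $W'$, and they are zeros of $A$. Two such values of $w$ would account for all zeros of $W'$ in $\mathbb C^*$. This is impossible, because $W'(t_0)=0$ and $A(t_0)\ne0$.

**Step 3: construction of $U$.** If every $k_w$ is an integer, translate $W$ so that its constant term vanishes, and put $q=1$, $U=W$.

Otherwise translate the exceptional value to $0$, and let $q$ be the denominator of $k_0$. By (5), $W=t^eV^q$ for a polynomial $V$ with $V(0)V(t_0)\ne0$. Put $U=t^{e/q}V$. Since $U(t_0)\neq0$, we have $U\circ\sigma=U$. If $q'$ is the reduced denominator of $e/q$, then $U^{q'}\in\mathcal K=\mathbb C(U^q)$. Hence $q'=q$.

In both cases $U'$ has a zero of odd order at $t_0$, so $U$ has at least two terms. Its extreme exponents $\xi<\eta$ are nonzero and have reduced denominator $q$.

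**Step 4: construction of $\Phi$ and $\Gamma$.** Write $k_0=k/q$, so that $\gcd(k,q)=1$. Then $\alpha_0=-d\log\big(w^{k/q}P(w)\big)$ for a polynomial $P$. After scaling $P$,
$$t^{-\lambda}A=U^kP(U^q)=:\Phi(U).$$
In particular $\lambda+k\xi\in\mathbb Z$, so $\lambda$ has reduced denominator $q$.

Suppose $\beta_0$ has a pole of order $j$ at $w\in\mathbb C$, and choose $p\in\mathbb C^*$ above $w$. Since $\beta=C/(tA)$, equation (5) gives $e_p(j-1)+1\le e_pk_w$. Thus $j<k_w+1$.

It follows that $w^{k/q}P(w)\beta_0$ is a finite linear combination of the forms $w^{\kappa/q-1}dw$ with $\kappa>0$ and $\kappa\equiv k\pmod q$. Integrating gives a polynomial $\Gamma$ with $\Gamma(0)=0$ and $\Phi(U)\beta\,dt=d\Gamma(U)$. This is the formula for $C$ in (R).

**Step 5: $(\Phi,\Gamma)\in E$.** Let $a$ be the minimum of the integers $\lambda+\kappa\xi$ over all $\kappa$ with $(\phi_\kappa,\gamma_\kappa)\ne0$. Since $\xi\neq0$, it is attained at a single $\kappa$. The coefficients of $t^a$ in $A$ and $C$ are
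$$u_\xi^\kappa\phi_\kappa\qquad\text{and}\qquad u_\xi^\kappa(a-\lambda)\gamma_\kappa,$$
and they are not both zero. Hence $a\ge0$. If $a=0$, the condition $C_0=A_0$ reads $\phi_\kappa+\lambda\gamma_\kappa=0$.

The same argument at the highest exponent gives $\lambda+\kappa\eta\le N$, with $\phi_\kappa+(N-\lambda)\gamma_\kappa=0$ in case of equality. Thus $(\Phi,\Gamma)\in E$. By (4), $\Phi'$ and $\Gamma'$ are independent, so $K$ has at least two positive elements. This proves (R).

**Form (J).** If $\mu\neq0$, then $\alpha\,dt$ has exactly one multiple pole, at $\infty$, and its order is two. This point must be a whole fiber of $W$. But then the order is at least $\deg W+1\ge3$. Hence $\mu=0$.

Step 1 now makes $W$ a polynomial, and (5) holds on $\mathbb C$. If some $k_w$ had denominator $q>1$, then $W-w=V^q$ with $V\in\mathcal K$, as in Step 3. This contradicts $\mathcal K=\mathbb C(W)$. Step 4 with $U=W$ therefore gives the formulas in (N). Since $\Phi'$ and $\Gamma'$ are independent, one of $\Phi,\Gamma$ has degree at least two. So $2\deg U\le N$. ∎

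## 4. Components on which $L$ generically has distinct eigenvalues

Let $\Omega\subset\mathbb C^{2n}$ be the open set where $L$ has distinct eigenvalues. Let $\mathcal M$ be the variety of fields (S) with
$$A(1)=-1,\qquad \alpha(1)=\beta(1)=0,\qquad\delta\ne0.$$
Let $\mathcal R_\tau\subset\mathcal M$ be the set of fields (R) of type $\tau$.

Form $\widetilde{\mathcal M}$ by adjoining $\omega$ with $\omega^2=m^2\delta$. Writing $X/\omega$ in the basis $z_0,\ DX(z_0)z_0/\omega$ gives a field (1). This defines an unramified double cover $\pi:\widetilde{\mathcal M}\to\Omega$, whose sheets correspond to the two orderings of the eigenvalues. The deck transformation replaces $X$ by $-X$ and exchanges $x$ and $y$. It sends $\lambda$ to $N-\lambda$, $t$ to $1/t$, and $\mathcal R_\tau$ to $\mathcal R_{\tau^*}$.

We use the following observation.

$(*)$ *Suppose $Z\subset\mathcal M$ is irreducible and birational over $\mathbb Q$ to an affine space with $\delta$ as one coordinate. Then its lift $\widetilde Z$ is rational too, with $\omega$ in place of $\delta$. So $\overline{\pi(\widetilde Z)}$ is irreducible, has dimension $\dim Z$, and has Zariski dense real points.*

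Inclusions among such images correspond to inclusions among the closed sets $Z$, up to the deck transformation.

### 4.1 The locus (D)

In the coordinates (1), the polynomials $AB\alpha$ and $AB\beta$ vanish at $0$ and have degree at most $N$, because the terms of degree $N+1$ cancel in (2). The coefficient of $t$ in their difference is a nonzero constant. So (D) says that $AB\alpha$ is a multiple of $AB(\beta-\alpha)$, with the multiplier read off from the coefficient of $t$. This amounts to $n$ polynomial equations. By Krull's theorem, every component of the locus (D) has dimension at least $n$.

The part with $\alpha\equiv0$ has dimension at most $n-1$. Indeed, there $A$ is a monomial and $C$ has at most $n-1$ free coefficients. Elsewhere $\beta=\theta\alpha$ with $\theta\in\mathbb C$.

In form (J) we then have $\mu=-A_1$ and $C=\theta(\mu A-A')$. The $n+2$ parameters $\theta,A_1,\dots,A_N$ satisfy
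$$\theta A_1A_N=0,\qquad \theta(A_1A_n+NA_N)-2A_N=0.$$
These two polynomials are coprime, so they define a set of dimension $n$. The set is invariant under $t\mapsto\epsilon t$, which multiplies $\delta$ by $\epsilon^2$. The normalization $m^2\delta=1$ of (1) therefore lowers the dimension to $n-1$. So this part contains no component of (D).

In form (S) we have $\lambda=-A'(1)$ and $C=\theta(\lambda A-tA')$. The conditions become
$$(\theta\lambda-1)A_0=0,\qquad(\theta(N-\lambda)-1)A_N=0.$$
Up to the deck transformation, the solutions are the three distinct $n$-dimensional families of Theorem B(1). On them
$$\delta=(\theta-1)\big(\lambda^2-\lambda+A''(1)\big).$$
So $(*)$ applies: $\delta$ can replace the coordinate $A''(1)$ in the first two families, and $\theta$ in the third. Thus (D) has exactly these three components.

### 4.2 The families (R)

The set $K$ is an arithmetic progression of step $q$, with elements prime to $q$. To see this, note that the integrality conditions define a residue class and the inequalities define an interval. Two independent equations can occur in the definition of $E_\kappa$ only if $\kappa=0$ or $\kappa(\eta-\xi)=N$, hence only at an end of this interval. Note also that $\phi_\kappa\not\equiv0$ on $E_\kappa$ for each $\kappa\in K$.

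**Lemma 2.** *Let $\kappa,\kappa'$ be the two largest elements of $K$. Then $\phi_\kappa\gamma_{\kappa'}-\phi_{\kappa'}\gamma_\kappa\not\equiv0$ on $E$. Moreover, the linear forms $\Phi(1)$ and $\Phi'(1)+\Gamma'(1)$ are independent on $E$.*

*Proof.* Both claims are clear if $E_\kappa$ or $E_{\kappa'}$ has dimension two. Otherwise, after relabeling, $\lambda+\kappa\xi=0$ and $\lambda+\kappa'\eta=N$. The inequalities $\lambda+\kappa'\xi\ge0$ and $\lambda+\kappa\eta\le N$ show that $\xi$, $\eta$ and $\kappa'-\kappa=\pm q$ have the same sign. The slopes
$$\gamma_\kappa/\phi_\kappa=1/(\kappa\xi),\qquad \gamma_{\kappa'}/\phi_{\kappa'}=-1/(\kappa'\eta)$$
then have opposite signs, which proves the first claim.

Failure of the second claim would give $\kappa+1/\xi=\kappa'-1/\eta$, that is, $1/|q\xi|+1/|q\eta|=1$. This is impossible for two distinct positive integers. ∎

Call a rational function *indecomposable* if it is not a composition of two rational functions of degree at least two.

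**Lemma 3.** *Let $I$ be as in Section 1, not necessarily coming from a type. For general $U=\sum_{i\in I}u_it^i$ with $U'(1)=0$, the function $W=U^q$ is indecomposable.*

*Proof.* Rescaling $t$ moves any critical point in $\mathbb C^*$ to $1$, so we may drop the condition $U'(1)=0$. If $I=\{-1,1\}$, then $\deg W=2$ and we are done. Otherwise $I$ contains two numbers that differ by one.

For general $U$, the zeros of $U$ and of $U'$ in $\mathbb C^*$ are simple. A zero $p$ of $U'$ then depends locally analytically on the $u_i$, and
$$d\log W(p)=\frac q{U(p)}\sum_i p^i\,du_i.$$
This differential determines $p$, so the values $W(p)$ are generically distinct. Also $W(0),W(\infty)\in\{0,\infty\}$. Hence above each $w\in\mathbb C^*$ there is at most one critical point of $W$, and it is simple.

Let $W=f\circ g$ with $\deg g\ge2$. A critical point of $f$ above $w\in\mathbb C^*$ would produce two critical points of $W$ above $w$, or a multiple one. So $f$ is branched only over $0$ and $\infty$, and $W$ is a $(\deg f)$-th power. But $W$ has order $q$ at a zero of $U$ in $\mathbb C^*$, and order $q\xi$ at $0$. These integers are coprime, so $\deg f=1$. ∎

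**Proposition 4.** *The set $\mathcal R_\tau$ is closed in $\mathcal M$, satisfies the hypothesis of $(*)$, has dimension $|I|+\dim E-3$, and is not contained in (D). Moreover, $\mathcal R_\tau\subset\mathcal R_{\tau'}$ if and only if $\lambda=\lambda'$, $I\subset I'$ and $E=E'$.*

*Proof.* **Closedness.** Take a sequence in $\mathcal R_\tau$ that converges in $\mathcal M$. Since $E$ is graded, we may rescale the functions $U$ to have norm one. A subsequence converges to some $U\ne0$ with $U'(1)=0$. This $U$ is nonconstant, so the linear map $(\Phi,\Gamma)\mapsto(A,C)$ that it defines is injective. Hence the pairs $(\Phi,\Gamma)$ converge too. The zero of $U'$ at $1$ is simple because $\delta\neq0$. So the constructible set $\mathcal R_\tau$ is closed.

**Parameters.** The members with $U(1)\ne0$ are dense. They are parametrized by the open subset $\delta\neq0$ of the affine space
$$U(1)=1,\qquad U'(1)=0,\qquad \Phi(1)=-1,$$
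which has dimension $|I|+\dim E-3$. On it,
$$\delta=-U''(1)\big(\Phi'(1)+\Gamma'(1)\big).$$
The first factor is not identically zero, since $U=(\eta t^\xi-\xi t^\eta)/(\eta-\xi)$ has $U''(1)=-\xi\eta$. By Lemma 2, $\delta$ can be taken as a birational coordinate.

**Uniqueness.** We claim that for a general member, every representation (R), of any type, uses a constant multiple of the same $U$.

Regard $R=\beta/\alpha=-\Gamma'(U)/\Phi'(U)$ as a rational function of $w=W=U^q$. By Lemma 2, it is nonconstant and unramified at $w=\infty$. In particular the member is not in (D).

The field $\mathcal K_0=\mathbb C(R,\alpha\,dt/dR)$ depends only on $X$. It equals $\mathbb C(f(W))$ for some rational function $f$, and $\alpha_0=-d\log\Phi(w^{1/q})$ is a pull-back by $f$. The only pole of $\alpha_0$ with positive residue is $\infty$, so $f$ is totally ramified there. Since $R$ is a function of $f$ and is unramified there, $\deg f=1$. Thus $\mathcal K_0=\mathbb C(W)$.

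Let $U_1$ come from another representation. It has the same $\lambda$, hence the same $q$. Put $W_1=U_1^q$. By (4), $W\in\mathcal K_0\subset\mathbb C(W_1)$. Also $\deg W_1\ge2$, because $W_1'(1)=0$. By Lemma 3, $W_1$ is a Möbius function of $W$. Both map $\mathbb C^*$ onto $\mathbb C$, so $W_1=cW+c'$.

If $q=1$, both constant terms vanish, so $c'=0$. If $q>1$, then in each representation $0$ is the only finite pole of $\alpha_0$ with nonintegral residue, so again $c'=0$. This proves the claim. In particular the parametrization above is birational.

**Inclusions.** If $\mathcal R_\tau\subset\mathcal R_{\tau'}$, the claim gives $\lambda=\lambda'$, $I\subset I'$ and $E\subset E'$. By definition, enlarging $I$ can only shrink $E$, so $E=E'$. The converse is immediate. ∎

It remains to show that no component of (D) lies in some $\mathcal R_\tau$. On the second and third components, $\lambda$ is not constant, so this is clear.

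On the first component, $t^{-N/2}A$ with its constant term removed is a general function $U_0$ as in Lemma 3, with extreme exponents $\pm N/2$. Suppose $t^{-N/2}A=\Phi(U)$ as in (R). Then $U_0^q$ is a polynomial of degree $\deg\Phi$ in $U^q$. Lemma 3 gives $\deg\Phi=1$, so $\eta-\xi\ge N$. But every type has $2(\eta-\xi)\le N$.

Together with Theorem A, this proves that the components of $\mathcal V_n$ meeting $\Omega$ are exactly those in parts 1 and 2 of Theorem B.

## 5. Components on which $L$ is nilpotent

By Theorem A and Section 4.1, any remaining component is the closure $\mathcal N_d$ of the family (N) with $\deg U=d$, for some $2\le d\le N/2$. Write
$$N=\ell d+b,\qquad 0\le b<d,\qquad \ell\ge2.$$
Normalize $U=t^2+u_3t^3+\dots+u_dt^d$. Then $\Phi$ and $\Gamma$ have degree at most $\ell$ and are subject only to
$$\phi_0=-1,\qquad\gamma_0=0,\qquad-2(\phi_1+\gamma_1)=m^{-2},\qquad 2\phi_\ell+N\gamma_\ell=0\ \text{ if }b=0.$$

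A general $U$ is indecomposable, by Lemma 3 with $I=\{1,\dots,d\}$ and a translation of $t$. It therefore generates the field $\mathcal K$, and $X$ determines the parameters. So $\mathcal N_d$ is irreducible and rational over $\mathbb Q$. Its dimension is $d+2\ell-3$ if $b>0$, and $d+2\ell-4$ if $b=0$.

### 5.1 When $\mathcal N_d$ is not a component

In the following three cases we deform $X$ through centers whose linear part $L$ has distinct eigenvalues. Hence $\mathcal N_d$ lies in one of the components already found.

*Case $b\ge2$.* The field is divisible by $x$. Use $(1+\epsilon y/x)X$.

*Case $d=2$.* The field is reversible under $y\mapsto-y$. So is $X+\epsilon(x^m-1)y\,\partial_x$.

*Case $b=0$ with $d$ even.* Put $L=m(\epsilon y,x)$, so that $B=1-\epsilon t^2$. Define
$$U_\epsilon=U/B^{d/2},\qquad A=B^{N/2}\Phi(U_\epsilon),\qquad Q=B^{N/2}\Gamma(U_\epsilon),$$
$$h=\Big(A+\frac N2Q\Big)\frac{B'}B-A'-Q'.$$
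Since $2\phi_\ell+N\gamma_\ell=0$, the function $h$ is polynomial in $t$ and $\epsilon$. Its degree in $t$ is at most $n$, and its coefficient of $t^n$ is $-mA_N$. So $H=x^n(h,\,mA+th)$ is polynomial. Formula (2) gives (4) with $U_\epsilon$ in place of $U$. Thus $L+H$ has a center, and it equals $X$ at $\epsilon=0$.

### 5.2 When $\mathcal N_d$ is a component

In the remaining cases $d\ge3$, and either $b=1$, or $b=0$ with $d$ odd. These are the cases of Theorem B(3). Let $X\in\mathcal N_d$ be general. Then
$$\alpha\,dt=-\sum_{i=1}^\ell\frac{dU}{U-w_i},\qquad \beta\,dt=\sum_{i=1}^\ell\frac{\rho_i\,dU}{U-w_i},$$
where the $w_i$ are distinct regular values of $U$. Rescaling $t$ adjusts $\delta$ without changing the $\rho_i$. So the $\rho_i$ are general, subject only to $\sum\rho_i=-2/d$ when $b=0$. In particular $X$ is not in (D).

View $A$ and $B$ as binary forms of degrees $N$ and $2$. Then $A$ has $N$ simple zeros on $\mathbb P^1$, and $B$ has a double zero at $\infty$.

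Suppose that $\mathcal N_d$ lies in a different component $Z$. Then $X$ is a limit of general members $X_\nu$ of $Z$. Their two forms are pull-backs by rational functions $W_\nu$ of a fixed degree $d'$, namely $U^q$ in case (R) or $U$ in case (N). We keep the coordinates of $X$ throughout.

**First, $d'\le d$.** At a simple zero $p$ of $A$, formula (2) gives
$$\operatorname{Res}_p(\beta\,dt)-\operatorname{ord}_pB=-1-H_1(1,p)/A'(p)$$
in any affine chart containing $p$. So this quantity varies continuously with the field. For $X$ it takes each value $\rho_i$ exactly $d$ times. If $b=1$, it also takes the different value $-2-d\sum\rho_i$ once.

For $X_\nu$, a nonzero root of its polynomial $\Phi$ gives a fiber of $W_\nu$ consisting of $d'$ simple zeros of $A_\nu$, none of them a zero of $B_\nu$. The residues at these points are equal. Hence $d'\le d$.

**Next, $d'=d$ and $W_\nu\to U$.** The involutions $\sigma_\nu$ converge to $\sigma$, since they are the involutions of the Morse functions $\int(\beta_\nu-\alpha_\nu)\,dt$. After a Möbius change, write $W_\nu$ as a quotient of two orthonormal binary forms of degree $d'$. A subsequence of these pairs converges to an orthonormal pair.

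The quotient of the limit pair is nonconstant and $\sigma$-invariant, so it lies in $\mathbb C(U)$. Hence $d'=d$ and the limit pair is coprime. After another Möbius change, $W_\nu\to U$ uniformly on $\mathbb P^1$. Since $Z\neq\mathcal N_d$, the component $Z$ is of kind (R). So $B_\nu$ has two distinct zeros $p_1,p_2$, both tending to $\infty$.

**Finally, we examine the poles near $\infty$.** Let $\Delta$ be a small disc about $w=\infty$. For large $\nu$, the set $W_\nu^{-1}(\Delta)$ contains the points $p_1,p_2$, exactly $b$ zeros of $A_\nu$, and exactly $d-1$ critical points of $W_\nu$ counted with multiplicity.

Let $\Sigma$ be the set of poles of the two forms in $W_\nu^{-1}(\Delta)$. It has at most three points and is a union of fibers. Two fibers would contain at least $2d-(d-1)\ge4$ points. The residues of $\alpha_\nu\,dt$ on $\Sigma$ sum to $\ell d>0$. So $\Sigma$ is exactly one fiber, and all these residues are positive. A zero of $A_\nu$ other than $p_1,p_2$ has residue $-1$, so $\Sigma\subset\{p_1,p_2\}$.

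The residues of $\beta_\nu\,dt$ on $\Sigma$ have the form $e_p\rho$, where $\rho\to-\sum\rho_i$. If $A_\nu(p_j)\neq0$, then (2) shows that the residue at $p_j$ is $1$. In that case $p_j\in\Sigma$ and $e_{p_j}\rho=1$.

* If $b=0$, this holds at both points. Then $e_{p_1}=e_{p_2}$, so $d$ is even, a contradiction.
* If $b=1$, it holds at one point at least. Then $-\sum\rho_i\in\{1,\frac12,\dots,\frac1d\}$, contrary to generality.

So $\mathcal N_d$ is a component, distinct from all the others. This completes the proof of Theorem B. ∎

## 6. Counting the components

Up to mirror we may assume $\eta>0$. Write
$$e=q\xi,\qquad f=q\eta,\qquad v=\eta-\xi,\qquad K=\{k,k+q,\dots,\hat k\},\qquad \hat k=k+\ell q,$$
$$a=\min_{\kappa\in K}(\lambda+\kappa\xi),\qquad b=N-\max_{\kappa\in K}(\lambda+\kappa\eta).$$
Put $d=f$ if $e>0$, and $d=qv$ if $e<0$. These integers determine the type. They satisfy $q,v,\ell\ge1$ and $a,b,k\ge0$, with $\ell\ge2$ if $k=0$, and
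$$\gcd(ek,q)=1,\qquad N=a+b+kv+\ell d. \tag{6}$$
In particular there are finitely many types.

**Proposition 5.** *Such integers, with $e\neq0$ and $f=e+qv>0$, come from a maximal type exactly under the following conditions.*

*For $e>0$:*

* **(P1)** $(a,k)\ne(0,0)$; $\ b<d$; and at least one of $k<q$, $\ a<e$, $\ (k,a)=(q,e)$ holds.
* **(P2)** $b\le\hat k$; and $a\le k$ if $e>q$, $\ a\le k+\ell(q-e)$ if $e<q$, $\ a\le2k+\ell$ if $e=q$.

*For $e<0$:*

* **(L1)** $k<q$; $\ (a,b)\ne(0,0)$ unless $f=-e$; and either $a<-e$, or $b<f$, or $(a,b)=(-e,f)$ with $f\ne-e$.
* **(L2)** $a,b\le\hat k$; and $\{a,b\}\ne\{0,\hat k\}$ if $\lambda=N/2$.

*Proof.* We have $\lambda=a-k\xi$ for $e>0$, and $\lambda=a-\hat k\xi$ for $e<0$. By the definition of $E_\kappa$, conditions (P1) and (L1) say that $k,\hat k\in K$ and $k-q,\hat k+q\notin K$.

Since $E$ can only shrink as $I$ grows, a type is maximal exactly when both one-step enlargements of $I$ shrink $E$. Recompute $a$ and $b$ for an enlargement, using the same set $K$.

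Enlarging on the right replaces $b$ by $b-\hat k$. Enlarging on the left replaces $a$ by
$$
\begin{cases}
a-k & \text{if } \xi>1,\\
a-k-\ell(q-e) & \text{if } 0<\xi<1,\\
a-2k-\ell & \text{if } \xi=1 \text{ (the new endpoint is } -1),\\
a-\hat k & \text{if } \xi<0.
\end{cases}
$$
If the new value is positive, $E$ is unchanged. If it is negative, some $E_\kappa$ is lost. If it is zero, one equation is added. That equation was already implied only if the same $\kappa$ attains the opposite bound and $\lambda=N/2$. This forces the enlarged $I$ to be symmetric about $0$, which cannot happen for $e>0$. For $e<0$ it is the case excluded in (L2). ∎

**Proof of Corollary C.** Solving (6) under these conditions for $N\le6$ gives the following values of $\lambda$, one for each maximal type up to mirror.

| $(\xi,\eta)$ | $n=2$ | $n=3$ | $n=4$ | $n=5$ |
|---|---|---|---|---|
| $(1,2)$ | $-1$ | $-2,-1,0$ | $-3,\dots,1$ | $-4,\dots,2$ |
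| $(1,3)$ | | | $-1$ | $-1,0$ |
| $(2,3)$ | | $-2$ | $-4,-2,-1$ | $-6,-4,-3,-2,-1$ |
| $(\frac12,\frac32)$ | | $-\frac12$ | $\pm\frac12$ | $\pm\frac12,\pm\frac32$ |
| $(3,4)$ | | | $-3$ | $-6,-3,-2$ |
| $(\frac13,\frac43)$ | | | $-\frac13$ | $-\frac23,-\frac13,\frac23$ |
| $(2,4)$ | | | | $-2$ |
| $(\xi,\xi+1)$, $\xi=4,\frac32,\frac23,\frac14$ | | | | $-\xi$ |
| $(-1,1)$ | | $2$ | $2$ | $2,3$ |
| $(-\frac12,\frac12)$ | $\frac32$ | $\frac32$ | $\frac32,\frac52$ | $\frac32,\frac52$ |
| $(-\frac13,\frac23)$ | | | $\frac43,\frac73$ | $\frac43,\frac53,\frac73,\frac83,\frac{10}3$ |
| $(-\frac14,\frac34)$ | | | | $\frac54,\frac94$ |
| **Total** | 2 | 7 | 18 | 40 |

Adding the three components (D), and $\mathcal N_3$ when $n=5$, gives $5,10,21,44$.

For the asymptotics, fix $(v,\ell)$ and eliminate $b$ by (6). We have
$$a\le N,\qquad k\le N/v,\qquad |e|\le N/\ell,\qquad q\le N/(\ell v).$$
So there are at most $8N^4/(\ell v)^2$ tuples $(e,q,k,a)$.

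Off finitely many hyperplanes, the conditions of Proposition 5 are unions and intersections of homogeneous linear inequalities in $(e,q,k,a,N)$. For $e<0$, the further inequality $-e<f$ selects one type from each mirror pair. So, up to $O(N^3)$, we are counting lattice points with $\gcd(ek,q)=1$ in $N\Pi_{v,\ell}$, where $\Pi_{v,\ell}\subset\mathbb R^4$ is a fixed finite union of bounded polytopes.

The coprimality condition has density
$$\varrho=\prod_{p\text{ prime}}\Big(1-\frac{2p-1}{p^3}\Big)>0.$$
Indeed, the Chinese remainder theorem handles any finite set of primes, and each prime $p$ removes only $O(N^4/p^2)$ points with $ekq\neq0$.

The bound $8/(\ell v)^2$ is summable over $(v,\ell)$, and the components in parts 1 and 3 of Theorem B number $O(n)$. Dominated convergence therefore gives
$$\frac{c(n)}{n^4}\longrightarrow\varrho\sum_{v,\ell\ge1}\operatorname{vol}\Pi_{v,\ell}<\infty.$$
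The limit is positive, because for $v=\ell=1$ the nonempty open region $0<a<k$, $0<b<k$, $k<q<e$ satisfies (P1) and (P2).

Finally let $n=5$. Condition $\mathcal C_1$ of [7] is our (D). By [7], each of $\mathcal C_2,\dots,\mathcal C_{42}$ is a rationally parametrized family of centers, and the 42 conditions cover all real points of $\mathcal V_5$. Each of our 41 components outside (D) has dense real points, so it is the closure of one of these 41 families. The components are distinct, so the correspondence is a bijection. This comparison is the only place where a result of [7] is used. ∎
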